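\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{them}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{que}{Question}
\def\T{\textup{T}}
\def\Zb{\overline{\mathbb{Z}}}

\begin{document}
\title{A short proof of the generalized spectral characterization of signed trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ji, Wang and Zhang proved that if a tree $T$ on $n$ vertices has an irreducible characteristic polynomial, with discriminant $\Delta(T)$, and $d=2^{-n/2}\sqrt{\Delta(T)}$ is odd and square-free, then every signing of $T$ is determined by its generalized spectrum. We give a short, self-contained proof. Its one main step shows that if an orthogonal matrix $Q$ conjugates a signing of $T$ to a signed tree, then the entries of $\sqrt d\,Q$ are algebraic integers.
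\end{abstract}

\noindent\textbf{Keywords:} Graph spectra; Generalized spectrum; Signed tree; Rational orthogonal matrix; Discriminant; Algebraic integer\\
\noindent\textbf{Mathematics Subject Classification:} 05C50

\section{Introduction}

The question of which graphs can be recovered from their eigenvalues goes back to the work of G\"unthard and Primas~\cite{GP} in chemistry; see~\cite{DH} for a survey. For trees the answer is mostly negative, since Schwenk~\cite{Sch} showed that almost every tree has a cospectral mate.

More can be said when the spectrum of the complement is also given. The two spectra together form the \emph{generalized spectrum}, and a graph that they identify up to isomorphism is said to be \emph{determined by its generalized spectrum} (DGS). Wang and Xu~\cite{WX} reduced the study of this property to that of certain rational orthogonal matrices. Their method led to the following criterion, in which $W(G)=[e,Ae,\ldots,A^{n-1}e]$ is the \emph{walk-matrix} of a graph $G$ with adjacency matrix $A$, and $e$ is the all-one vector.

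\begin{them}[\cite{W1,W2}]
A graph $G$ on $n$ vertices is DGS whenever the integer $2^{-\lfloor n/2\rfloor}\det W(G)$ is odd and square-free.
\end{them}

Ji, Wang and Zhang found a counterpart for signed trees, which involves the discriminant $\Delta(T)$ of the characteristic polynomial of the underlying tree $T$. The purpose of this paper is to give a simpler proof of their theorem.

\begin{them}[\cite{JWZ}]\label{main}
Suppose that a tree $T$ on $n\geq2$ vertices has a characteristic polynomial that is irreducible over $\mathbb{Q}$. Then $d=2^{-n/2}\sqrt{\Delta(T)}$ is an integer. If $d$ is odd and square-free, then all signed trees with underlying graph $T$ are DGS.
\end{them}

The task is to show that a rational orthogonal matrix $Q$ relating two generalized cospectral signed trees has integer entries. The proof in~\cite{JWZ} first establishes a block form for $Q$ by a case analysis of conjugate eigenvectors. It then applies to each block a theorem of Wang and Yu~\cite{WY} on matrices with square-free discriminant, which in turn rests on congruences modulo $p^2$ and the Smith normal form of a Sylvester matrix. Guo, Wang and Li~\cite{GWL} extended Theorem~\ref{main} to a class of signed bipartite graphs by a second method. They use totally isotropic subspaces over finite fields together with lemmas from~\cite{WY}, and they treat $p=2$ and odd $p$ separately. More recently, Van Werde~\cite{VW} extended the Wang--Yu theorem to Dedekind domains.

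Our proof needs neither the block form nor the Wang--Yu theorem, and it does not work prime by prime. We expand $Q$ in eigenvectors and observe that the entries of $\sqrt d\,Q$ are algebraic integers. The square of the denominator of each entry of $Q$ then divides $d$, and the theorem follows.

The remaining ingredients are known, and we reprove them for completeness. The existence of $Q$ is due to Johnson and Newman~\cite{JN} and Wang and Xu~\cite{WX}. The evaluation of $d$, and the observation that a cospectral mate must again be a signed tree, come from~\cite{JWZ}. Reading off squared eigenvector entries from an interpolation polynomial in the matrix is a classical device; see~\cite{DPTZ}.

Section 2 fixes the notation and constructs $Q$. Section 3 contains the integrality theorem. In Section 4 we deduce Theorem~\ref{main} and note some by-products of the method. Section 5 concludes the paper.

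\section{Preliminaries}

A \emph{signed graph} $\Gamma$ is a simple graph with a sign $\pm1$ on each edge. Its adjacency matrix $A=A(\Gamma)$ carries these signs in the positions of the edges and zeros elsewhere, and its characteristic polynomial is $\det(xI-A)$. Put $J=ee^{\T}$. Signed graphs with adjacency matrices $A$ and $\tilde A$ are \emph{generalized cospectral} if $A$ is cospectral with $\tilde A$ and $J-I-A$ is cospectral with $J-I-\tilde A$. They are \emph{isomorphic} if $P^{\T}AP=\tilde A$ for a permutation matrix $P$. We call $\Gamma$ \emph{DGS} if it is isomorphic to every signed graph generalized cospectral with it.

The \emph{discriminant} of a monic $f\in\mathbb{Z}[x]$ with roots $\alpha_1,\ldots,\alpha_m$ is the integer $\Delta(f)=\prod_{i<j}(\alpha_i-\alpha_j)^2$. We write $\Zb$ for the ring of algebraic integers, which contains the eigenvalues of every integer matrix. We use two textbook facts: $\Zb\cap\mathbb{Q}=\mathbb{Z}$, and the roots of a monic polynomial over $\Zb$ lie in $\Zb$. In particular, $z^2\in\Zb$ implies $z\in\Zb$.

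If a signed graph is bipartite, negating the coordinates in one part turns an eigenvector for $\lambda$ into an eigenvector for $-\lambda$. So its spectrum is symmetric about $0$, and when the eigenvalues are simple,
\begin{equation}\label{sign}
\text{unit eigenvectors for $\lambda$ and $-\lambda$ agree up to sign in each coordinate.}
\end{equation}

\begin{lemma}[\cite{JN,WX}]\label{rational}
Let $A$ and $\tilde A$ be the adjacency matrices of generalized cospectral signed graphs whose characteristic polynomial $\phi$ is irreducible over $\mathbb{Q}$. Then some rational orthogonal matrix $Q$ satisfies $Q^{\T}AQ=\tilde A$ and $Qe=e$.
\end{lemma}

\begin{proof}
The roots $\theta_1,\ldots,\theta_n$ of $\phi$ are distinct. Let $\xi_i$ and $\tilde\xi_i$ be real unit eigenvectors of $A$ and $\tilde A$ for $\theta_i$. We have
\[
\det(xI-A+J)=\phi(x)\bigl(1+e^{\T}(xI-A)^{-1}e\bigr)=\phi(x)\Bigl(1+\sum_{i=1}^n\frac{(e^{\T}\xi_i)^2}{x-\theta_i}\Bigr),
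\]
and likewise for $\tilde A$. The left side depends only on the spectrum of $J-I-A$. Hence $(e^{\T}\xi_i)^2=(e^{\T}\tilde\xi_i)^2$, and we may choose signs so that $e^{\T}\xi_i=e^{\T}\tilde\xi_i$. Then $Q=\sum_i\xi_i\tilde\xi_i^{\T}$ is orthogonal, $AQ=Q\tilde A$ and $Qe=e$. It follows that
\[
Q\,[e,\tilde Ae,\ldots,\tilde A^{n-1}e]=[e,Ae,\ldots,A^{n-1}e].
\]
A nonzero $p\in\mathbb{Q}[x]$ of degree less than $n$ is coprime to $\phi$, so $p(\tilde A)$ is invertible and $p(\tilde A)e\ne0$. The integer matrix multiplying $Q$ above is therefore nonsingular, and $Q$ is rational.
\end{proof}

\section{An integrality theorem for $Q$}

The following theorem is the main step. It assumes neither that $Q$ is rational nor that the characteristic polynomial is irreducible.

\begin{them}\label{key}
Let $A$ and $\tilde A$ be the adjacency matrices of signed bipartite graphs with a common characteristic polynomial $f(x^2)$ that has no repeated root. If $Q$ is a real orthogonal matrix with $Q^{\T}AQ=\tilde A$, then every entry of $\sqrt{\Delta(f)}\,Q$ is an algebraic integer.
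\end{them}

\begin{proof}
Write the eigenvalues as $\pm\lambda_1,\ldots,\pm\lambda_m$, and put
\[
\delta=\sqrt{\Delta(f)}=\prod_{j<k}|\lambda_j^2-\lambda_k^2|.
\]
Let $u_i,v_i$ be real unit eigenvectors of $A$ for $\lambda_i,-\lambda_i$. Then $\tilde u_i=Q^{\T}u_i$ and $\tilde v_i=Q^{\T}v_i$ are unit eigenvectors of $\tilde A$ for $\lambda_i,-\lambda_i$, and
\begin{equation}\label{expand}
Q=\sum_{i=1}^m\bigl(u_i\tilde u_i^{\T}+v_i\tilde v_i^{\T}\bigr).
\end{equation}
We show that $\delta$ times each summand has entries in $\Zb$. Fix $i$, drop it from the names of the four vectors, and write $u(a)$ for the $a$-th coordinate of $u$. The polynomial
\[
g(x)=\delta\prod_{j\neq i}\frac{x^2-\lambda_j^2}{\lambda_i^2-\lambda_j^2}
\]
has coefficients in $\Zb$, because its denominators cancel against factors of $\delta$. It equals $\delta$ at $\pm\lambda_i$ and vanishes at all other eigenvalues. Hence
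\begin{equation}\label{proj}
g(A)=\delta\,(uu^{\T}+vv^{\T})\quad\text{and}\quad g(\tilde A)=\delta\,(\tilde u\tilde u^{\T}+\tilde v\tilde v^{\T}),
\end{equation}
and both matrices have entries in $\Zb$.

Let $a,b$ be any two indices. By~\eqref{sign}, $v(a)=\pm u(a)$ and $\tilde v(b)=\pm\tilde u(b)$. Thus
\[
\bigl(2\delta\,u(a)\tilde u(b)\bigr)^2=2\delta\,u(a)^2\cdot2\delta\,\tilde u(b)^2=g(A)_{aa}\,g(\tilde A)_{bb}\in\Zb,
\]
and so $2\delta\,u(a)\tilde u(b)\in\Zb$. The $(a,b)$ entry of the summand is $u(a)\tilde u(b)+v(a)\tilde v(b)$, which is either $0$ or $2u(a)\tilde u(b)$. In both cases its product with $\delta$ lies in $\Zb$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\phi$ be the characteristic polynomial of $T$. Its roots are simple and nonzero by irreducibility, and they are symmetric about $0$. So they are $\pm\lambda_1,\ldots,\pm\lambda_m$ with $n=2m$, and $\phi(x)=f(x^2)$ for a monic $f\in\mathbb{Z}[x]$. Since $T$ has no cycles, only perfect matchings contribute to $\det A(T)$, and $T$ has at most one of these. Thus $\prod_i\lambda_i^2=|\det A(T)|=1$, and
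\begin{equation}\label{disc}
\Delta(T)=\prod_{i}(2\lambda_i)^2\prod_{i<j}(\lambda_i^2-\lambda_j^2)^4=2^n\Delta(f)^2.
\end{equation}
Hence $d=\Delta(f)$ is an integer. Assume that it is square-free.

Let $\Gamma$ be a signing of $T$, with adjacency matrix $A$. Then $A=DA(T)D$, where $D$ is diagonal and $D_{aa}$ is the product of the signs on the path from a fixed root to $a$. So $\Gamma$ has characteristic polynomial $\phi$. Let $\tilde\Gamma$, with adjacency matrix $\tilde A$, be generalized cospectral with $\Gamma$. It is connected because $\phi$ is irreducible, and it has $\frac12\operatorname{tr}\tilde A^2=\frac12\operatorname{tr}A^2=n-1$ edges. It is therefore a signed tree, and in particular bipartite.

Take $Q$ from Lemma~\ref{rational}, and let $q$ be any of its entries. By Theorem~\ref{key}, $dq^2\in\Zb\cap\mathbb{Q}=\mathbb{Z}$. The square of the denominator of $q$ thus divides $d$, so $q\in\mathbb{Z}$. An orthogonal matrix with integer entries has a single nonzero entry $\pm1$ in each row and column, and $Qe=e$ makes all these entries $1$. Hence $Q$ is a permutation matrix, and $\tilde\Gamma$ is isomorphic to $\Gamma$.
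\end{proof}

The proof is now complete. The rest of this section records what else the argument gives.

\begin{rem}\textup{We did not use that $d$ is odd; this is in fact automatic when $d$ is square-free~\cite{GWL}. For arbitrary $d$, the proof shows that $\ell^2\mid d$, where $\ell$ is the least common denominator of the entries of $Q$. The exponent $2$ cannot be raised, as~\cite[Remark~1]{JWZ} gives a pair of signed trees with $\ell=7$ and $d=7^2\times347\times357175051$.}
\end{rem}

\begin{rem}\textup{The same reasoning proves the Wang--Yu theorem~\cite{WY}. Let $A$ and $\tilde A=Q^{\T}AQ$ be symmetric integer matrices with distinct eigenvalues $\theta_1,\ldots,\theta_n$, where $Q$ is rational and orthogonal, and put $\delta=\prod_{j<k}|\theta_j-\theta_k|$. Write $Q=\sum_i\xi_i\tilde\xi_i^{\T}$ with unit eigenvectors $\xi_i$ and $\tilde\xi_i=Q^{\T}\xi_i$. For $g(x)=\delta\prod_{j\neq i}(x-\theta_j)/(\theta_i-\theta_j)$ we get $(\delta\,\xi_i(a)\tilde\xi_i(b))^2=g(A)_{aa}\,g(\tilde A)_{bb}\in\Zb$. So $\delta Q$ has entries in $\Zb$. If the discriminant $\delta^2$ is square-free, then $Q$ is an integer matrix, and hence a signed permutation matrix.}
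\end{rem}

For signed bipartite graphs in general, a cospectral mate need not be bipartite. The following variant of Theorem~\ref{key} handles this situation.

\begin{prop}\label{variant}
Let $A$ be the adjacency matrix of a signed bipartite graph with characteristic polynomial $f(x^2)$ or $xf(x^2)$, where $f(0)=\pm1$ and $\Delta(f)\neq0$. Let $Q$ be a real orthogonal matrix such that $\tilde A=Q^{\T}AQ$ is the adjacency matrix of a signed graph. Then $\sqrt{\Delta(f)}\,Q$ has entries in $\Zb$.
\end{prop}

\begin{proof}
Keep the notation of the proof of Theorem~\ref{key}, with $\pm\lambda_j$ the nonzero eigenvalues. If $0$ is an eigenvalue, then~\eqref{expand} has one more term $w\tilde w^{\T}$. Here $ww^{\T}=f(A^2)/f(0)$ and $\tilde w\tilde w^{\T}=f(\tilde A^2)/f(0)$ are integer matrices, so $w\tilde w^{\T}$ has entries in $\Zb$.

Now fix $i$. Since $f(0)=\pm1$, we have $1/\lambda_i\in\Zb$. After replacing $g(x)$ by $(x/\lambda_i)^2g(x)$, we still have $g\in\Zb[x]$, and~\eqref{proj} holds whether or not $0$ is an eigenvalue. The odd polynomial $h(x)=xg(x)/\lambda_i\in\Zb[x]$ satisfies $h(\tilde A)=\delta(\tilde u\tilde u^{\T}-\tilde v\tilde v^{\T})$. A diagonal entry of an odd power of $\tilde A$ has the form $z^{\T}\tilde Az$ with $z\in\mathbb{Z}^n$, and this is even because $\tilde A$ is symmetric with zero diagonal. Thus $h(\tilde A)_{bb}\in2\Zb$.

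Put $s_\pm=\tilde u(b)\pm\tilde v(b)$. The two numbers $\delta s_\pm^2/2$ have sum $g(\tilde A)_{bb}$ and product $(h(\tilde A)_{bb}/2)^2$, so both lie in $\Zb$. Multiplying them by $g(A)_{aa}=2\delta\,u(a)^2$ and taking square roots gives $\delta\,u(a)s_\pm\in\Zb$. By~\eqref{sign} for $A$, the entry $u(a)\tilde u(b)+v(a)\tilde v(b)$ equals $u(a)s_+$ or $u(a)s_-$, and the result follows.
\end{proof}

\begin{rem}\textup{Proposition~\ref{variant} recovers the theorem of Guo, Wang and Li~\cite{GWL}. It states that a signed bipartite graph $\Gamma$ as in the proposition is DGS if its walk-matrix has rank at least $n-1$ and $2^{-\lfloor n/2\rfloor}\sqrt{\Delta(\Gamma)}$ is square-free. Indeed, this number equals $\Delta(f)$, by the computation in~\eqref{disc}. Under the rank condition, every generalized cospectral mate has adjacency matrix $Q^{\T}AQ$ for a rational orthogonal $Q$ with $Qe=e$; see~\cite[Theorem~3]{GWL}. The last paragraph of the proof of Theorem~\ref{main} then applies, with Proposition~\ref{variant} in place of Theorem~\ref{key}.}
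\end{rem}

\section{Conclusions and Future Work}

Theorem~\ref{main} reduces to the fact that $\sqrt d\,Q$ has algebraic integer entries, and this can be read off from the diagonals of the two matrices in~\eqref{proj}. The condition $Qe=e$ plays no part in that step. It serves only to make $Q$ rational and to remove the signs at the end. This suggests two questions.

\begin{que}
Can the condition $Qe=e$ be combined with Theorem~\ref{key} to give a criterion that allows $d$ to have square factors?
\end{que}

\begin{que}
Is there a similar integrality statement for the walk-matrix that yields a proof of Theorem~1.1 treating all primes at once?
\end{que}

\end{document}
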